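\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\usepackage{hyperref}

\begin{document}

\title{Timelike motion of particles with arbitrary spin around a polymer black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The worldline of a spinning test particle obeying the Mathisson-Papapetrou-Dixon equations can become spacelike. For the polymer black hole of loop quantum gravity, a numerical study of equatorial motion found bound orbits that are alternately timelike and spacelike, and an innermost stable circular orbit (ISCO) that is timelike for every value of the quantum parameter only below the spin $\bar s\approx1.3883$. We allow the spin to point in any direction and treat the problem analytically, to all orders in the spin. We prove that a bound particle separated from the horizon by a centrifugal barrier moves on a timelike worldline at all times. This holds for every magnitude and orientation of the spin, for orbits of any eccentricity, whether regular or chaotic, and for every value of the quantum parameter that admits a horizon, including the Schwarzschild case. We also prove that the stable family of prograde circular orbits ends outside an explicit spin-dependent radius, which lies outside the photon sphere. Its last member is timelike for every spin, so the threshold $1.3883$ disappears. At large spin this ISCO moves outward, with radius $2.65\,\bar s^{2/3}M$ to leading order.
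\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Classical black holes contain singularities, and loop quantum gravity (LQG) offers effective spacetimes in which these are removed. One example is the polymer black hole \cite{BMM1,BMM2}, whose departure from the Schwarzschild solution is measured by a parameter $A_\lambda$. Its rotating extension and its periodic geodesics were studied in Refs.~\cite{Brahma,Tu}.

A test body with spin follows the Mathisson-Papapetrou-Dixon (MPD) equations \cite{Mathisson,Papapetrou,Dixon}. Under the Tulczyjew condition \cite{Tulczyjew} its momentum is timelike, but its velocity need not be \cite{Tod}. Chen and Wei \cite{CW} examined this problem numerically on the equatorial plane of the polymer black hole. They found bound orbits that turn spacelike inside a critical radius. They also found that the smaller of the two innermost stable circular orbits, called ISCOS, is timelike for all $A_\lambda$ only when $\bar s\lesssim1.3883$. Similar equatorial spin bounds have since been computed for other nonsingular and quantum-corrected black holes \cite{Cov1,Cov2,Conf}. For equatorial motion in Schwarzschild spacetime, Feng and Lin \cite{FL} located in closed form the surface on which the velocity becomes null.

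Motion off the plane is integrable at linear order in the spin \cite{WP}, but the superluminal effect is absent at that order. With the full spin dependence, Suzuki and Maeda \cite{SM1,SM2} introduced a two-dimensional effective potential and found chaos. They also discovered that a transverse instability moves the Schwarzschild ISCO outward when $\bar s\gtrsim0.98$. Mohseni \cite{Mohseni} obtained the transverse exponent of circular orbits for metrics with $g_{tt}g_{rr}=-1$ in the areal radius. Bizyaev \cite{Bizyaev} reduced the Schwarzschild problem and analyzed its circular orbits. He observed that the aligned ones become spacelike in the region $r<3M$, whereas a new tilted family has $r\ge3M$ and is timelike. These causality statements concern equatorial or circular motion. We know of no earlier result of this kind for general orbits with unrestricted spin, even in Schwarzschild spacetime.

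Here we give such a result. We prove that every bound orbit protected by a centrifugal barrier is timelike, and that the prograde ISCO is timelike for every spin once transverse perturbations are admitted. The main tool is an exact identity that compares an arbitrary state of the particle with a state of the same energy whose spin points radially.

Section~\ref{s2} describes the black hole and collects the inequalities we need. Section~\ref{s3} gives the conserved quantities and the velocity for any spin direction. Section~\ref{s4} treats bound orbits and then the ISCO, and Sec.~\ref{s5} concludes. We set $G=c=M=1$ and use the signature $(-,+,+,+)$.

\section{The polymer black hole}\label{s2}

We take the symmetric bounce, as in Ref.~\cite{CW}. With $\lambda=2A_\lambda$ and $\rho=\sqrt{r^2+4\lambda}$, the metric is
\begin{equation}
ds^2=-N^2dt^2+d\ell^2+R^2d\Omega^2,\qquad d\ell=\frac{dr}{N},\qquad
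N^2=\frac{\rho(\rho-2)}{R^2},\qquad R^2=\rho^2-3\lambda .
\end{equation}
A horizon exists for $0\le\lambda\le1$, and the exterior is $\rho>2$. A prime denotes $d/d\ell$. Then
\begin{equation}
R'=\frac{Nr}{R},\qquad N'=\frac{rF}{\rho R^4},\qquad F=\rho^2-3\lambda\rho+3\lambda>0 .
\end{equation}
We define
\begin{equation}
g=\frac{N'}{N},\quad \nu=\frac{gR}{R'}=\frac{F}{\rho^2(\rho-2)},\quad
\Pi=\frac1{R'^2}-1,\quad \Pi_0=\frac1{N^2}-1=\frac{2\rho-3\lambda}{\rho(\rho-2)},\quad q=\frac{\Pi_0}{\Pi}.
\end{equation}
The function $\nu$ is the squared speed of a circular geodesic, and $\nu=1$ is the photon sphere.

In the static orthonormal frame $e_a$, with $e_1$ radial, the curvature is fixed by the components $K_{ab}=R^{ab}{}_{ab}$ (no sum):
\begin{equation}
\begin{aligned}
K_{01}&=-\frac{N''}{N}=T\kappa, & K_{02}=K_{03}&=-\frac{N'R'}{NR}=-\kappa,\\
K_{23}&=\frac{1-R'^2}{R^2}=\frac{\Pi}{\nu}\kappa,\qquad & K_{12}=K_{13}&=-\frac{R''}{R}=-(1+\varepsilon)\kappa .
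\end{aligned}\label{curv}
\end{equation}
Here $\kappa=\nu R'^2/R^2=g^2/\nu$, and differentiation gives
\begin{align}
\varepsilon&=\frac{\lambda}{\nu r^2}=\frac{N^2(1-q)\Pi}{\nu},\label{eps}\\
T&=4-\frac{\lambda}{r^2}-\frac{3\lambda}{\rho^2}-\frac{R^2}{\rho^2}\frac{\Pi_0}{\nu}
=2-\lambda\left[\frac1{r^2}+\frac{3(\rho^3-3\rho^2+3\lambda)}{\rho^2F}\right].\label{T}
\end{align}
For Schwarzschild, $\kappa=r^{-3}$, $T=2$, $\varepsilon=0$ and $q=1$.

Three groups of properties hold for all $\rho>2$ and $0\le\lambda\le1$.

\emph{(a) Algebraic bounds.} We have
\begin{equation}
\Pi_0\le3\nu,\qquad N^4\Pi_0\le2\nu,\qquad \max(N^2,1-\nu)\le q\le1,\qquad 0\le\varepsilon\le N^2\Pi .\label{ineq}
\end{equation}
The first follows from $3F-\rho(2\rho-3\lambda)=(\rho-3\lambda)^2+9\lambda(1-\lambda)$. For the second, $N^4\Pi_0/\nu\le2\rho^4(\rho-2)^2/(R^4F)$, while
\[
R^2\sqrt F\ge(\rho^2-3)(\rho-\tfrac32)=\rho^2(\rho-2)+\tfrac12(\rho-3)^2 .
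\]
For the third, put $G=(1-R'^2)R^2=2\rho-3\lambda+\lambda N^2$. Then $1-q=\lambda/G\le1/(2\rho-3)$. Both $\nu$ and $1-N^2$ are smallest at $\lambda=1$. There they are at least $1/(2\rho-3)$, because
\[
(2\rho-3)(\rho^2-3\rho+3)-\rho^2(\rho-2)=(\rho-1)(\rho-3)^2,\qquad (2\rho-3)^2-(\rho^2-3)=3(\rho-2)^2 .
\]
The fourth bound now follows from Eq.~(\ref{eps}).

\emph{(b) Monotonicity.} The functions $N$, $R$ and $G$ increase with $\rho$. The function
\[
\nu=\frac{1-\lambda}{\rho-2}+\lambda\left[\frac{\rho-1}{\rho^2}+\frac1{\rho^2(\rho-2)}\right]
\]
decreases from $\infty$ to $0$. Since $R^2/\nu=\rho^2(\rho-2)+3\lambda(\rho-2)/\nu$, we have
\begin{equation}
\frac{d}{d\rho}\frac{R^2}{\nu}\ge3\rho^2-4\rho>\rho .\label{mono}
\end{equation}
Moreover, $1/g^2$ and $(1-R'^2)/g^2$ increase. Indeed, they equal $R^2$ and $G$, respectively, times $[\rho(\rho-2)/r^2](\rho R^2/F)^2$, and
\[
\frac{d}{d\rho}\frac{\rho(\rho-2)}{r^2}=\frac{2(\rho-2\lambda)^2+8\lambda(1-\lambda)}{r^4}\ge0,\qquad
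\frac{d}{d\rho}\frac{\rho R^2}{F}=\frac{\rho^2(\rho-3\lambda)^2+3\lambda(4-3\lambda)\rho^2-9\lambda^2}{F^2}\ge0 .
\]

\emph{(c) Radial curvature.} Outside the photon sphere,
\begin{equation}
0<T\le2\qquad(\nu<1).\label{Tb}
\end{equation}
At $\rho=9/4$ one has $\nu\ge84/81$, so $\nu<1$ implies $\rho>9/4$ and $r^2>1$. The first form in Eq.~(\ref{T}), with $\Pi_0\le3\nu$, then gives $T\ge1-\lambda/r^2>0$.

The bracket in the second form is positive for $\rho\ge3$. For $\rho<3$, the condition $\nu<1$ reads $3\lambda>\rho^2(3-\rho)/(\rho-1)$. Hence
\[
\rho^3-3\rho^2+3\lambda>-\rho^2\,\frac{(3-\rho)(\rho-2)}{\rho-1}>-\frac{\rho^2}{5}.
\]
In the same range $5F-3r^2=2(1-\lambda)\rho^2+\lambda(9-2\rho)(3-\rho)\ge0$. The bracket is therefore positive again, and $T\le2$.

\section{MPD equations for an arbitrary spin direction}\label{s3}

For a particle with momentum $mU^a$ and worldline tangent $V^a$, the MPD equations and the Tulczyjew condition are
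\begin{equation}
V^b\nabla_b(mU^a)=-\tfrac12R^a{}_{bcd}V^bS^{cd},\qquad
V^c\nabla_cS^{ab}=m(U^aV^b-U^bV^a),\qquad S^{ab}U_b=0 .
\end{equation}
The mass $m$ is constant and $U\cdot U=-1$. Let $s^a$ be the spin vector per unit mass. It is orthogonal to $U$, and its length $s>0$ is constant. This $s$ is the $|\bar s|$ of Ref.~\cite{CW}.

At each point we choose $e_2$ along the tangential momentum and $e_3=e_1\times e_2$. Then
\begin{equation}
U=(\Gamma,u,p,0)=(\gamma\cosh\eta,\gamma\sinh\eta,p,0),\qquad p\ge0,\qquad\gamma=\sqrt{1+p^2}.
\end{equation}
We write $P=\sqrt{\Gamma^2-1}$ and $w=P/\Gamma$. An orthonormal triad orthogonal to $U$ is
\[
f_1=(\sinh\eta,\cosh\eta,0,0),\qquad f_2=(p\cosh\eta,p\sinh\eta,\gamma,0),\qquad f_3=e_3 .
\]
We expand the spin as $s_1f_1+s_2f_2+s_3f_3$. A \emph{state} is a choice of $(\rho,\eta,p,s_1,s_2,s_3)$ with $s_1^2+s_2^2+s_3^2=s^2$.

The time component $\sigma$ of the spin vector and the spatial components $S^{ij}=m\epsilon^{ijk}B_k$ of the spin tensor are
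\begin{equation}
\sigma=s_1\sinh\eta+ps_2\cosh\eta,\qquad B_1=\gamma s_1,\qquad B_2=s_2\cosh\eta-ps_1\sinh\eta,\qquad B_3=\Gamma s_3 .
\end{equation}
They satisfy $|\mathbf B|^2+\sigma^2=\Gamma^2s^2$. Each Killing vector $\zeta$ yields the constant $U\cdot\zeta+S^{ab}\nabla_a\zeta_b/2m$ \cite{Dixon}. The specific energy and the total angular momentum vector are thus
\begin{equation}
E=N(\Gamma+h),\quad h=gps_3,\qquad \mathbf J=B_1e_1+R'B_2e_2+(Rp+R'B_3)e_3 .\label{EJ}
\end{equation}

Let $\Lambda=J^2-s^2$, and put
\begin{equation}
x=\kappa s^2,\qquad \xi=\frac{\nu s^2}{R^2}=(1+\Pi)x,\qquad \Delta=1-\nu-\xi ,
\end{equation}
\begin{equation}
X=\kappa(B_2^2+B_3^2+\sigma^2)=\kappa\left[\Gamma^2(s_2^2+s_3^2)+u^2s_1^2\right]\le\Gamma^2x .\label{X}
\end{equation}
Squaring $\mathbf J$ gives
\[
J^2=\Gamma^2s^2-\sigma^2-(1-R'^2)(B_2^2+B_3^2)+R^2p^2+2RR'\Gamma ps_3 .
\]
After multiplication by $\nu/R^2=\kappa/R'^2$, this becomes
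\begin{equation}
\frac{\nu\Lambda}{R^2}=(1-\Delta)P^2+2\Gamma h-\Pi X-\kappa\sigma^2-\nu u^2 .\label{id1}
\end{equation}

Next we need the velocity. Up to normalization it is \cite{Tod,ER}
\[
V^a=\Big(1+\frac{R_{bcde}S^{bc}S^{de}}{4m^2}\Big)U^a+\frac{S^{ab}R_{bcde}U^cS^{de}}{2m^2}
=U^a+{}^*\!R^{*a}{}_{bcd}\,s^bs^cU^d .
\]
The second form is Eq.~(2.14) of Ref.~\cite{SM2}. It follows from the first by dualizing the bivectors, and it does not use the field equations. For the curvature (\ref{curv}) it reads
\[
V^a=U^a+\sum_bK_{cd}\,(U^as^b-s^aU^b)s_b ,
\]
where $\{c,d\}$ is the index pair complementary to $\{a,b\}$. The sum with all $K_{cd}$ replaced by $1$ equals $s^2U^a$. Separating off $-\kappa$ times this sum, we obtain
\begin{equation}
V=(1-x)U+\kappa\left[\Big(1+\frac\Pi\nu\Big)Z_1+(1+T)Z_2-\varepsilon Z_3\right],\label{V}
\end{equation}
with
\begin{align*}
Z_1&=\gamma^2s_1^2\,U+\gamma ps_1(s_2f_1-s_1f_2),\\
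Z_2&=-p^2s_3^2\,U+\gamma ps_3(s_3f_2-s_2f_3),\\
Z_3&=(\gamma s_2B_2+s_3B_3,\;0,\;\sigma B_2,\;\sigma B_3).
\end{align*}

For any vector $Z$, let $\delta(Z)=|Z_\perp|+U\cdot Z$, where $Z_\perp$ is the part orthogonal to $U$. The function $\delta$ is subadditive, and $Z$ is future timelike exactly when $\delta(Z)<0$. We bound the three vectors in turn.

The arithmetic-geometric mean inequality and $p^2=(\gamma+1)(\gamma-1)$ give $p|s_1|\sqrt{s_1^2+s_2^2}\le\gamma s_1^2+\frac12(\gamma-1)s_2^2$. Hence $\delta(Z_1)\le\frac12\gamma(\gamma-1)s_2^2$. Directly, $\delta(Z_2)=p^2s_3^2+\gamma p|s_3|\sqrt{s_2^2+s_3^2}$. Finally, $-U\cdot Z_3=B_2^2+B_3^2$ and $Z_3\cdot Z_3\le\sigma^2(B_2^2+B_3^2)$, so $\kappa\,\delta(-Z_3)\le2X$.

Using $\gamma\le\Gamma$, $p\le P$ and Eq.~(\ref{Tb}), we conclude that $V$ is future timelike whenever $\nu<1$ and
\begin{equation}
C\equiv x+C_1+C_2+2\varepsilon X<1,\label{C}
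\end{equation}
where
\[
C_1=\tfrac12\Big(1+\frac\Pi\nu\Big)\kappa\,\Gamma(\Gamma-1)s_2^2,\qquad
C_2=3\kappa\Big[P^2s_3^2+P\Gamma|s_3|\sqrt{s_2^2+s_3^2}\Big].
\]

\section{Orbits of the spinning particle}\label{s4}

\subsection{Centrifugal barrier and bound motion}

Throughout this subsection $0<E\le1$. Let $\Lambda_{\max}(\rho)$ be the largest value of $\Lambda$ among all states at radius $\rho$ with energy $E$, or $-\infty$ if there is no such state. A particle at radius $\rho$ has a \emph{centrifugal barrier} if
\begin{equation}
\Lambda>\Lambda_{\max}(\rho_b)\qquad\text{for some }\rho_b\text{ with }2<\rho_b<\rho .\label{bar}
\end{equation}
Such a particle can never reach $\rho_b$, however its spin turns, so the condition persists along the orbit. Without spin it reduces to the familiar $E<V_{\rm eff}(\rho_b)$. It plays the role of the contours of the Suzuki-Maeda potential \cite{SM1}.

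At given $\rho$, $E$ and $\Gamma$, the value $h=E/N-\Gamma$ is fixed. By Eq.~(\ref{id1}), $\Lambda$ is then largest for $u=s_2=0$, where it equals
\begin{equation}
W(\rho,\Gamma)=(R^2+s^2)P^2+\frac{2R^2}{\nu}\Gamma h-\frac{1-R'^2}{g^2}\,\frac{\Gamma^2h^2}{P^2}.\label{W}
\end{equation}
This state exists when $|h|\le gsP$. Thus $\Lambda_{\max}$ is the maximum of an explicit function of one variable.

The choice $h=0$ is a state with radial spin. It exists when $E\ge N$, and it has
\begin{equation}
\Lambda_c(\rho)=(R^2+s^2)Q,\qquad Q=\frac{E^2}{N^2}-1,\qquad
\frac{d\Lambda_c}{d\rho}=2\rho\Big(\frac{E^2\Delta}{N^2}-1\Big).\label{Lc}
\end{equation}
For every state, $Q=P^2+2\Gamma h+h^2\le\Pi_0$. Subtracting $\nu\Lambda_c/R^2=(1-\Delta)Q$ from Eq.~(\ref{id1}) gives the central identity
\begin{equation}
\frac{\nu}{R^2}(\Lambda-\Lambda_c)=2\Delta\Gamma h-(1-\Delta)h^2-\Pi X-\kappa\sigma^2-\nu u^2 .\label{id2}
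\end{equation}

The function $\Delta$ increases from $-\infty$ to $1$. It therefore has a single zero $\rho_*$, determined by
\begin{equation}
s^2=R_*^2\Big(\frac1{\nu_*}-1\Big),\label{star}
\end{equation}
and $\rho_*$ lies outside the photon sphere. For Schwarzschild this equation is $r_*^2(r_*-3)=s^2$. At $\rho_*$, Eq.~(\ref{id2}) gives $\Lambda\le\Lambda_c$ for every state. Consequently, a particle outside $\rho_*$ certainly has a barrier if
\begin{equation}
J^2>R_*^2\Big(\frac{E^2}{\nu_*N_*^2}-1\Big).\label{suff}
\end{equation}

We now take any state that satisfies Eq.~(\ref{bar}) and prove Eq.~(\ref{C}) in three steps.

\emph{Step 1: reduction to two cases.} Suppose first that $h<0$. Keep $E$ and $\Gamma$ fixed and decrease the radius. Then $|h|$ falls, and it vanishes at the radius $\rho_0$ where $N=E/\Gamma$. By property (b), $|h|/g$ falls too, so the states in Eq.~(\ref{W}) exist on all of $[\rho_0,\rho]$.

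On this interval the last term of $W$, with its minus sign, decreases with radius by property (b). Since $dh/d\rho=-(\Gamma+h)\nu\rho/R^2$, the first two terms have the derivative
\[
-2\rho+2\Gamma h\Big(\frac{d}{d\rho}\frac{R^2}{\nu}-\rho\Big),
\]
which is negative by Eq.~(\ref{mono}). Thus $W\ge\Lambda$ throughout $[\rho_0,\rho]$. It follows that $\rho_b<\rho_0$, that $\Lambda\le\Lambda_c(\rho_0)$, and that $E>N(\rho_b)$.

If $h\ge0$, then $E\ge N(\rho)>N(\rho_b)$ directly. For either sign of $h$, the radial-spin state therefore exists at $\rho_b$, and
\begin{equation}
\Lambda>\Lambda_c(\rho_b)>0 .\label{Lb}
\end{equation}
Moreover, at least one of the following holds:
\begin{itemize}
\item[(I)] $h\ge0$ and $\Lambda>\Lambda_c(\rho)$;
\item[(II)] $\Lambda\le\Lambda_c(\rho_0)$ for some $\rho_0\in(\rho_b,\rho]$.
\end{itemize}

\emph{Step 2: case (I).} Equation~(\ref{id2}) forces $h>0$, $\Delta>0$ and $\Pi X<2\Delta\Gamma h$. In particular $\nu<1$. Define
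\[
Y=\frac{2\Delta\Gamma h}{\Pi},\qquad \beta=\frac{\kappa\Gamma^2s_3^2}{Y},\qquad z=\frac{P^2}{\Pi_0},\qquad \Sigma=\Delta+\nu=1-\xi .
\]
Since $X<Y$, we have $0<\beta<1$ and $\kappa\Gamma^2s_2^2<(1-\beta)Y$. The energy bound $P^2+2\Gamma h<\Pi_0$ gives $z<1$, $\Gamma<1/N$, and the first inequality in
\begin{equation}
Y<q\Delta(1-z),\qquad Y\le\frac{4\beta q\Delta^2\nu z}{\Pi}.\label{Y}
\end{equation}
The second follows from $Y^2=4\Delta^2\nu p^2\beta Y/\Pi^2$ and $p\le P$.

Multiply these two bounds, and use $\Delta^3\nu\le27\Sigma^4/256$ and $z^2(1-z)\le4/27$. This gives
\[
P^2Y^2\le4\beta q^3\Delta^3\nu z^2(1-z)\le\tfrac1{16}\beta q^3\Sigma^4 .
\]
Also $w(1+w)/P=(1+w)\sqrt{1-w^2}\le3\sqrt3/4<4/3$. Hence
\begin{equation}
C_2\le3(w^2\beta+w\sqrt\beta)Y\le4\sqrt\beta\,PY\le\beta q^{3/2}\Sigma .\label{c2}
\end{equation}

For $C_1$, Eq.~(\ref{ineq}) gives $1-1/\Gamma<1-N\le\frac12N\Pi_0\le\frac32\nu\sqrt q$. Equation~(\ref{Y}) gives $(1+\Pi/\nu)Y<q\Delta(1-z+4\Delta z)$. Since $\nu<1$ and $4\nu\Delta\le1$,
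\begin{equation}
C_1\le\tfrac34(1-\beta)q^{3/2}\Delta\left[\nu(1-z)+4\nu\Delta z\right]<(1-\beta)q^{3/2}\Sigma .\label{c1}
\end{equation}

We estimate the two copies of $\varepsilon X$ in different ways. From $X\le\Gamma^2x\le x/N^2$ and $\varepsilon\le N^2\Pi$,
\begin{equation}
x+\varepsilon X\le(1+\Pi)x=1-\Sigma .\label{c3}
\end{equation}
The product of the bounds (\ref{Y}) also gives $Y^2\le q^2\Delta^3\nu/\Pi$. With Eqs.~(\ref{eps}) and (\ref{ineq}), this yields
\[
(\varepsilon Y)^2\le q(1-q)^2\Delta^3\,\frac{N^4\Pi_0}{\nu}\le2q(1-q)^2\Sigma^2 .
\]
Since $1-q^{3/2}=\frac32\int_q^1\sqrt a\,da\ge\frac32\sqrt q\,(1-q)$, we obtain
\begin{equation}
\varepsilon X\le(1-q^{3/2})\Sigma .\label{c4}
\end{equation}
The right-hand sides of Eqs.~(\ref{c2})--(\ref{c4}) add up to $1$, and Eq.~(\ref{c1}) is strict. Thus $C<1$.

\emph{Step 3: case (II).} The function $\Lambda_c$ diverges at the horizon, and $\Lambda_c(\rho_b)<\Lambda\le\Lambda_c(\rho_0)$. Its minimum on $(2,\rho_0]$ is therefore attained at an interior point $\rho_1<\rho$, where $\Lambda_c(\rho_1)<\Lambda$. We label values at this point by the subscript $1$.

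Equations~(\ref{Lc}) and (\ref{ineq}) give $\Delta_1=N_1^2/E^2\ge1/(1+3\nu_1)$. Equivalently,
\[
\Big(1+\frac{s^2}{R_1^2}\Big)(1+3\nu_1)\le3 .
\]
Put $\mu=3\nu$. Since $\nu<\nu_1$ and $R>R_1$, it follows that
\begin{equation}
\mu<2,\qquad \Delta\ge\frac1{1+\mu},\qquad \xi\le\frac{\mu(2-\mu)}{3(1+\mu)},\qquad R_1^2+s^2\ge\frac{3s^2}{2-\mu}.\label{mu}
\end{equation}

Equation~(\ref{id1}) implies $\Delta P^2\le Q-\nu\Lambda/R^2$. Because $\Lambda>0$, this shows that $Q>0$. As $Q_1>Q$, we have $\Lambda>\Lambda_c(\rho_1)\ge3s^2Q/(2-\mu)$. Therefore
\begin{equation}
P^2<\Pi_0(1+\mu)\Big(1-\frac{3\xi}{2-\mu}\Big).\label{P2}
\end{equation}
Let $\xi_0=(1+\mu)(2-\mu)/12$. Equation~(\ref{mu}) and $4\mu\le(1+\mu)^2$ give $\xi\le\xi_0$. Multiplying Eq.~(\ref{P2}) by $\xi$ and maximizing over $\xi$ gives a second bound. Together they read
\begin{equation}
\xi\le\xi_0,\qquad \xi P^2\le\xi_0\Pi_0,\qquad\text{and hence}\qquad \xi N^2\Gamma^2\le\xi_0 .\label{xi0}
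\end{equation}

In the present case $\nu<2/3$. By Eq.~(\ref{ineq}), $q>1/3$ and $1+\Pi/\nu\le1+3/q\le10$. Equation~(\ref{P2}) gives $P^2<\mu(1+\mu)<6$. We use $P\Gamma\le P^2+\frac12$ and $|s_3|\sqrt{s_2^2+s_3^2}\le s_3^2+\frac12s_2^2$ to find
\[
C_1+C_2\le\kappa s_3^2\left(6P^2+\tfrac32\right)+\kappa s_2^2\left[\tfrac32P^2+\tfrac34+5\Gamma(\Gamma-1)\right]\le x\left(6P^2+\tfrac32\right).
\]
The last step is equivalent, for the coefficient of $s_2^2$, to $\Gamma^2-10\Gamma+\frac{15}2\le0$, which holds for $1\le\Gamma\le9$.

Finally, insert $\varepsilon X\le N^2\Pi\,\Gamma^2x$, $x=\xi/(1+\Pi)$ and Eq.~(\ref{xi0}). Since $\Pi_0\le\Pi$ and $\Pi_0\le\mu$,
\begin{equation}
C\le\xi_0\,\frac{6\Pi_0+\frac52+2\Pi}{1+\Pi}\le\xi_0\Big(2+\frac{6\mu+\frac12}{1+\mu}\Big)=\frac{(2-\mu)(8\mu+\frac52)}{12}\le\frac{1369}{1536}<1 .
\end{equation}

In both cases $\nu<1$ and $C<1$. We have proved our main result.

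\medskip
\noindent\textbf{Result 1.} \emph{Let $0\le A_\lambda\le1/2$, and let the spin have any magnitude and direction. If $0<E\le1$ and the particle has a centrifugal barrier (\ref{bar}), then its velocity is future timelike along the whole orbit, and it stays outside the radius $\rho_*$ of Eq.~(\ref{star}). In particular, this holds if the particle starts outside $\rho_*$ and satisfies Eq.~(\ref{suff}).}
\medskip

The statement about $\rho_*$ follows because $\Delta>0$ in both cases.

Result 1 also explains the alternating orbits of Ref.~\cite{CW}. If a bound orbit is null or spacelike at some point, then at every smaller radius outside the horizon there are states with the same energy and at least the same angular momentum. The inner turning point of those orbits is thus no longer a centrifugal barrier once the spin is allowed to tilt. We do not claim that a tilted orbit must actually plunge.

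Some bound on the energy is necessary. Take $u=0$ and $s_3=s$ at a large fixed radius, and let $\Gamma\to\infty$. Then $J/E\to(R+sR')/(N+sN')$, so Eq.~(\ref{suff}) holds. However, Eq.~(\ref{V}) gives the limiting speed $(1+Tx)/[1-(1+\varepsilon)x]>1$.

\subsection{ISCO}

Equatorial circular orbits have $u=s_1=s_2=0$ and $s_3=\pm s$. We call them prograde when $s_3=+s$. This is the family whose radial stability limit is the ISCOS of Ref.~\cite{CW}. In this subsection $J$ carries the sign of the $e_3$ component of $\mathbf J$.

The orbits are critical points of $E-\Omega J$, where $E=N\gamma+N's_3p$ and $J=Rp+R's_3\gamma$. Varying $p$ and $\ell$ gives
\begin{equation}
Np+s_3N'\gamma=\Omega(R\gamma+s_3R'p),\qquad N'\gamma+s_3N''p=\Omega(R'p+s_3R''\gamma).\label{circ}
\end{equation}
In terms of $k=\sqrt\kappa\,s_3$ and $y=w/\sqrt\nu$, these equations become
\begin{equation}
(1+Tk^2)y^2+(1+\varepsilon+T)ky=1-(1+\varepsilon)k^2,\label{quad}
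\end{equation}
\begin{equation}
v=\frac{R\Omega}{N}=\sqrt\nu\,\hat v,\qquad
\hat v=\frac{y+k}{1+ky}=\frac{y(1+Tk^2)}{1-(1+\varepsilon)k^2}.\label{v}
\end{equation}
The last form shows that $v$ is the orbital speed given by Eq.~(\ref{V}).

For $\rho\ge\rho_*$ we have $(1+\varepsilon)k^2\le\xi\le1-\nu<1$ and $T>0$. For $k>0$, Eq.~(\ref{quad}) then has exactly one positive root, and it satisfies $y<1$. Thus there is one smooth prograde family on $\rho\ge\rho_*$, and along it
\begin{equation}
k<\hat v<1,\qquad v^2<\nu\le\frac{R^2}{R^2+s^2}.\label{vb}
\end{equation}

To examine stability we use the classical method of Routh and expand $E-\Omega J$ to second order. Radial stability means $V_{\rm eff}''>0$, where $V_{\rm eff}(\ell,J)$ is the equatorial energy at $u=0$. The remaining variables are $\eta$, $s_1$ and $s_2$. By Eq.~(\ref{EJ}), a tilt changes $s_3$ by $-(s_1^2+s_2^2)/2s_3$ and adds $(\gamma^2s_1^2+R'^2s_2^2)/2J$ to $J$. The first of Eqs.~(\ref{circ}) implies
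\[
(\Omega R'\gamma-N'p)J-\Omega s_3R'^2=NR'p^2(1-\nu).
\]
Also $\Omega s_3(\gamma^2-R'^2)=NR'p^2k\hat v(1+\Pi/w^2)$. Hence the second variation of the energy at fixed $J$ is
\begin{equation}
\tfrac12V_{\rm eff}''\,(\delta\ell)^2+\tfrac12N\gamma(1-k\hat v)\,\eta^2+\frac{NR'p^2}{2s_3J}\left[Ds_1^2+(1-\nu)s_2^2\right],\label{hess}
\end{equation}
with
\begin{equation}
D=1-\nu-k\hat v\Big(1+\frac{\Pi}{w^2}\Big).\label{D}
\end{equation}

Reflection in the orbital plane decouples $(s_1,s_2)$ from the other variables at linear order. To find their evolution, differentiate $\mathbf J\cdot e_1=\gamma s_1$ with respect to $t$. The vector $\mathbf J$ is constant, and $\dot e_1=N(V^{(2)}e_2+V^{(3)}e_3)/(RV^{(0)})$. To the required order, Eq.~(\ref{V}) gives
\[
V^{(0)}=\gamma[1-(1+\varepsilon)k^2],\qquad V^{(2)}=p(1+Tk^2),\qquad V^{(3)}=-\kappa(1+\varepsilon+T)\gamma ps_3s_2 .
\]
With $\kappa s_3J=\gamma R'k(k+\nu y)$ and $\gamma^{-2}=1-\nu y^2$, we find
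\[
\dot s_1=\frac{NR'p}{R}\;\frac{(1+Tk^2)(1-\nu y^2)-(1+\varepsilon+T)k(k+\nu y)}{1-(1+\varepsilon)k^2}\;s_2=\frac{NR'p}{R}(1-\nu)s_2 ,
\]
where the last step uses Eq.~(\ref{quad}).

The linearized flow conserves the last term of Eq.~(\ref{hess}). For $J\ne0$ and $\nu\ne1$, this forces $\dot s_2=-(NR'p/R)Ds_1$. The transverse frequency is therefore
\begin{equation}
\omega_\perp^2=\Big(\frac{NR'p}{R}\Big)^2(1-\nu)D .\label{om}
\end{equation}
This derivation applies to any static spherical metric with $N',R'>0$. For metrics with $R'=N$, it agrees with the stability criterion of Mohseni \cite{Mohseni}, including the factor that vanishes at the photon sphere. The polymer metric has $R'\ne N$ when $A_\lambda>0$.

Outside the photon sphere, Eq.~(\ref{quad}) shows that every prograde orbit has $k<1$, and so $\hat v>k$. Since $w<1$,
\begin{equation}
D<1-\nu-k^2(1+\Pi)=\Delta .\label{DD}
\end{equation}
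Every prograde circular orbit between the photon sphere and $\rho_*$, including the one at $\rho_*$, is thus exponentially unstable.

Next we consider large radii. At fixed $J$, the derivative $V_{\rm eff}'$ is a negative multiple of the left side minus the right side of Eq.~(\ref{quad}). That difference increases with $y$, and hence with $J$, so $\partial_JV_{\rm eff}'<0$ on the prograde family. Differentiating $V_{\rm eff}'=0$ along the family and using $dE=\Omega\,dJ$, we see that $V_{\rm eff}''$ has the sign of $dE/d\rho$.

As $\rho\to\infty$, the quantities $\rho\nu$, $\rho^3\kappa$, $T$, $\varepsilon$ and $\Pi/\nu$ are analytic in $1/\rho$, with limits $1$, $1$, $2$, $0$ and $2$. Uniformly for $0\le k\le\frac12$, Eq.~(\ref{quad}) tends to
\begin{equation}
(1+2k^2)y^2+3ky=1-k^2 .\label{lim}
\end{equation}
With $y(k)$ its positive root, which decreases with $k$, we have
\[
E=1-\frac{\phi(k)}{\rho}+O(\rho^{-2}),\qquad \phi=1-\frac{y^2}{2}-ky .
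\]
At fixed spin, $k\simeq s\rho^{-3/2}$. Using $d\phi/dk\ge-y$ and $y^2+3ky\le1$, we obtain
\[
\rho^2\frac{dE}{d\rho}=\phi+\frac32k\frac{d\phi}{dk}+O(\rho^{-1})\ge1-\frac{y^2}{2}-\frac52ky+O(\rho^{-1})\ge\frac16+O(\rho^{-1}).
\]
These orbits are therefore radially stable. In the same limit,
\begin{equation}
D=D_\infty(k)+O(\rho^{-1}),\qquad D_\infty=1-\frac{k(1+2k^2)}{1-k^2}\Big(y+\frac2y\Big).
\end{equation}

The function $D_\infty$ decreases strictly from $D_\infty(0)=1$. To find its zero, put $\chi=k/y$. The first form of $\hat v$ in Eq.~(\ref{v}) turns $D_\infty=0$ into $k^2=1-2\chi-2\chi^2$. Equation~(\ref{lim}) then reduces to
\[
6\chi^3+2\chi^2-10\chi+3=0 .
\]
The only positive root with $k^2>0$ is $\chi\approx0.3504$, which gives $k_\infty\approx0.232$.

For any fixed spin, $k\to0$ at infinity, so all sufficiently distant prograde orbits are stable. We define the ISCO radius $\rho_I$ as the inner end of this stable family. It is the largest radius in $[\rho_*,\infty)$ at which $V_{\rm eff}''$ or $D$ vanishes. By Eq.~(\ref{DD}), it exists and $\rho_I>\rho_*$.

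For $\rho>\rho_I$, the form (\ref{hess}) is positive definite. Adding a large multiple of $(\delta J)^2$ to $E-\Omega J$ then gives a conserved Lyapunov function. As $s\to\infty$ we have $\rho_*\to\infty$, and the large-radius estimates show that $\rho_I$ is a zero of $D$ with $k\to k_\infty$. Combining these facts with Eq.~(\ref{vb}) gives our second result.

\medskip
\noindent\textbf{Result 2.} \emph{For every $0\le A_\lambda\le1/2$ and every spin $s>0$, the prograde ISCO lies outside $\rho_*$ and is timelike, with speed $v<R/\sqrt{R^2+s^2}$. All prograde circular orbits outside it are timelike, and are Lyapunov stable up to rotations and time translations. As $s\to\infty$, the ISCO is set by the transverse instability, and}
\begin{equation}
\rho_I=(s/k_\infty)^{2/3}\,[1+o(1)]\approx2.65\,s^{2/3}.
\end{equation}
\medskip

Result 1 applies to a whole neighborhood of each of these stable orbits. Indeed, $E<1$ on them, because $E$ increases outward to $1$. At fixed $\rho$ and $E$, Eq.~(\ref{id2}) gives
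\[
\frac{\nu}{R^2}(W-\Lambda_c)=\frac{2\Delta E}{N}h-(1+\Delta)h^2-\frac{\Pi h^2}{\nu w^2},\qquad w^2=1-\Big(\frac EN-h\Big)^{-2}.
\]
For $\Delta>0$, this is negative when $h<0$ and strictly concave when $h\ge0$. The stable orbit is a strict local maximum of $J$ at fixed $E$, so it attains $\Lambda_{\max}$ at its own radius. The maximizing $h$ depends continuously on $\rho$. Hence $\Lambda_{\max}(\rho_b)<\Lambda$ for $\rho_b$ slightly inside the orbit, and this strict inequality survives small perturbations.

Two other families deserve comment. Prograde orbits inside the photon sphere have $D<0$ and $\omega_\perp^2>0$, so they can be linearly stable. However, they are not minima of the energy, and they lie beyond the unstable band, apart from the stable family. A spacelike ISCOS of Ref.~\cite{CW} is therefore never the end of that family. For retrograde orbits with $v>0$ outside the photon sphere, Eq.~(\ref{D}) gives $D>0$. The transverse mode does not displace their radial stability limit, the ISCOL of Ref.~\cite{CW}.

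\section{Summary and conclusions}\label{s5}

We have studied a spinning test particle around the polymer black hole without confining it to a plane and without expanding in its spin.

First, we derived the identity (\ref{id2}) and used it to prove that a centrifugal barrier keeps every bound orbit timelike. The proof uses only the conserved quantities and the momentum-velocity relation, so it covers eccentric, precessing and chaotic orbits. Equation~(\ref{suff}) gives an explicit sufficient condition on the initial data.

Second, we showed that the stable prograde circular orbits end outside the radius $\rho_*$, for every spin and every $A_\lambda\le1/2$. The resulting ISCO is always timelike. This removes the restriction $\bar s\lesssim1.3883$ of the equatorial analysis, and at large spin the ISCO radius grows as $\bar s^{2/3}$.

These are statements about the pole-dipole model with the Tulczyjew condition. For spins of order one or larger, a real body would also feel higher multipole and self-force effects. We make no general claim about orbits without a centrifugal barrier, and we have not proved the numerical finding of Ref.~\cite{CW} that the ISCOL is timelike. The proof of Result 1 uses the metric through properties (a)--(c) and its behavior at the horizon and at infinity, so the method can be tested on other quantum-corrected black holes.

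\end{document}
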